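\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\law}{\mathcal L}
\newcommand{\rect}{\mathcal R}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\dloc}{d_{\rm loc}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of translated Poisson approximation\\
in the infinite occupancy scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $n$ balls be allocated independently to infinitely many boxes. Barbour
(2009) proved that the number of occupied boxes, and the number of boxes
holding exactly $r$ balls, have translated Poisson approximations with errors
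$O(\sigma^{-1})$ in total variation and $O(\sigma^{-2})$ in point
probabilities, where $\sigma^2$ is the variance of the count. We give a short,
self-contained proof. Both statistics and both metrics are handled by one
estimate of a moment generating function in a thin rectangle, and no means or
variances have to be computed.
\end{abstract}

\section{Introduction}

Suppose that each of $n$ balls, independently of the others, lands in box $j$
with probability $p_j$, $j\ge1$, and let $N_j$ be the number that box $j$
receives. We are concerned with the counts
\[
  K_n:=\sum_{j\ge1}I[N_j\ge1],\qquad K_{n,r}:=\sum_{j\ge1}I[N_j=r],\quad r\ge1.
\]
Their asymptotic normality goes back to Karlin (1967) and, for $K_n$ with no
assumption beyond diverging variance, to Dutko (1989). Gnedin, Hansen \&
Pitman (2007) survey the subject.

Two papers give error bounds of the order expected for sums of independent
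indicators. Hwang \& Janson (2008) proved a local limit theorem for $K_n$ by a
two-dimensional saddle point analysis, and remarked that their method extends
to other statistics. Barbour (2009) treated both $K_n$ and $K_{n,r}$, in total
variation as well as locally. He combined a theorem of R\"ollin (2005) for
conditionally independent summands with Stein's method, which requires six
moment inequalities to be verified separately for each statistic. Our aim is
to prove Barbour's theorems more simply.

We write the $N_j$ as independent Poisson variables conditioned on their sum,
and express the conditioning as an integral over an angle $\theta$. This device
is due to Bartlett (1938). For its use in urn models, see Holst (1979), Quine
\& Robinson (1984) and Mirakhmedov (2026); the general theorems of the last
paper exclude fixed probabilities $p_j$, as noted in Remark~3.2 there. The
closest predecessor of our argument is that of Hwang \& Janson, who use the
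same integral and the same approximate variance, and who also obtain decay in
$\theta$ from the boxes with large $np_j$. From Barbour we take the idea of
setting aside the boxes with $np_j\ge4\log n$, whose contribution to the count
is almost deterministic.

Two observations make the proof short. First, the boxes set aside can be merged
into a single uncounted box. Its factor in the integrand decays so fast in
$\theta$ that the other factors can be allowed to grow. One crude inequality
per box then suffices over the whole range of integration, whichever
occupancy numbers are being counted. Secondly, we estimate the moment
generating function slightly off the imaginary axis. Cauchy's inequalities then
locate the mean and the variance, and Fourier inversion gives a bound on point
probabilities that can be summed. The remaining tools, such as symmetrization
and telescoping of products, are classical for sums of independent variables;
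see Petrov (1975).

To state the results, let $\TP(\mu,\sigma^2)$ be the law of $a+Z'$, where
$Z'\sim\Po(\ell)$, $a\in\Z$, $a+\ell=\mu$ and $\sigma^2\le\ell<\sigma^2+1$.
For laws on $\Z$, put
\[
  \dtv(P,Q):=\sup_{A\subset\Z}|P(A)-Q(A)|,\qquad
  \dloc(P,Q):=\sup_{k\in\Z}|P\{k\}-Q\{k\}|.
\]
Our only assumption is that
\begin{equation}\label{heavy}
  n\ge3\qquad\text{and}\qquad\sum_{j:\,np_j\ge4\log n}p_j\ \ge\ 1/2.
\end{equation}
For fixed $(p_j)$, this holds for all large $n$. In particular, it holds
throughout Barbour's range $n\ge n_0$, because his definition of $n_0$ requires
that $n_0\ge3$, and that the boxes with $np_j<4\log n$ have total probability
less than $1/2$ for all $n\ge n_0$.

\begin{theorem}\label{Kn}
Write $\mu_n:=\ex K_n$ and $\sigma_n^2:=\var K_n$. There is an absolute
constant $C$ such that, whenever \eqref{heavy} holds,
\begin{align*}
  \dtv(\law(K_n),\TP(\mu_n,\sigma_n^2))&\le C\sigma_n^{-1},\\
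  \dloc(\law(K_n),\TP(\mu_n,\sigma_n^2))&\le C\sigma_n^{-2}.
\end{align*}
\end{theorem}

\begin{theorem}\label{Knr}
Let $r\ge1$, and write $\mu_{n,r}:=\ex K_{n,r}$ and
$\sigma_{n,r}^2:=\var K_{n,r}$. There is a constant $C_r$, depending only on
$r$, such that, whenever \eqref{heavy} holds,
\begin{align*}
  \dtv(\law(K_{n,r}),\TP(\mu_{n,r},\sigma_{n,r}^2))&\le C_r\sigma_{n,r}^{-1},\\
  \dloc(\law(K_{n,r}),\TP(\mu_{n,r},\sigma_{n,r}^2))&\le C_r\sigma_{n,r}^{-2}.
\end{align*}
\end{theorem}

These contain Theorems 1.1 and 1.2 of Barbour (2009), whose constants for
$K_{n,r}$ also depend on $r$. His further restriction
$n\ge\max\{e^{r/4},2r\}$ is not needed. The local theorem of Hwang \& Janson
for $K_n$ is uniform even without \eqref{heavy}, and we do not recover that
additional uniformity.

Section 2 establishes a general approximation for schemes with an uncounted
box, and Section 3 deduces both theorems from it. The estimates for a single
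box are proved in the appendix.

\section{The basic method}

In this section, $n\ge1$ balls are thrown into boxes $0,1,2,\ldots$ with
probabilities $q_0,q_1,\ldots$, where $q_0\ge1/2$. Let
$f\colon\Z_+\to\{0,1\}$ satisfy $f(0)=0$, and set
\[
  W:=\sum_{j\ge1}f(N_j),
\]
so that box $0$ is not counted. Take independent $L_j\sim\Po(\lambda_j)$, with
$\lambda_j:=nq_j$, and put $S:=\sum_{j\ge0}L_j$ and $T:=\sum_{j\ge1}f(L_j)$.
Then $S\sim\Po(n)$ and $\law(W)=\law(T\mid S=n)$. Define
\[
  m:=\ex T,\quad v:=\var T,\quad\gamma:=\cov(T,S),\quad
  \tau^2:=v-\gamma^2/n,\quad s:=\sqrt{1+v}.
\]
We have $v\le\sum_{j\ge1}\pr[L_j\ge1]\le n/2$, and
$\gamma^2=\cov(T,S-L_0)^2\le vn/2$ by Cauchy--Schwarz. Hence
\begin{equation}\label{sizes}
  1\le s^2\le2n,\qquad(s^2-1)/2\le\tau^2\le s^2.
\end{equation}
The letter $C$ denotes absolute constants, which may change from line to line.
A subscript indicates the only parameter on which a constant depends.

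\begin{theorem}\label{general}
In this setting,
\begin{equation}\label{moments}
  |\ex W-m|\le C,\qquad|\var W-\tau^2|\le Cs.
\end{equation}
Moreover, if $\mu$ and $\sigma^2\ge0$ satisfy $|\mu-m|\le B$ and
$|\sigma^2-\tau^2|\le Bs$, then
\begin{equation}\label{nonuniform}
  \bigl|\pr[W=k]-\TP(\mu,\sigma^2)\{k\}\bigr|\le C_B\,s^{-2}e^{-|k-m|/s},
  \qquad k\in\Z.
\end{equation}
\end{theorem}

We work in the rectangle
\[
  \rect:=\{z=h+it:\ |h|\le1/s,\ |t|\le\pi\},
\]
on which $s|z|\le1+s|t|$. We shall use the elementary inequalities
\begin{equation}\label{elem}
  1-\cos x\ge x^2/5\quad(|x|\le\pi),\qquad
  |e^w-e^{w'}|\le|w-w'|\max\{|e^w|,|e^{w'}|\},
\end{equation}
the second for complex $w$ and $w'$.

Put $X_0:=0$ and $X_j:=f(L_j)-\ex f(L_j)$ for $j\ge1$. For all $j\ge0$, let
$Y_j:=L_j-\lambda_j$ and $v_j:=\ex X_j^2$. For $z\in\rect$ and real $\theta$,
we compare
\[
  A_j:=\ex e^{zX_j+i\theta Y_j}\qquad\text{with}\qquad
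  G_j:=\exp\{\tfrac12\ex(zX_j+i\theta Y_j)^2\}.
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{box}
For $j\ge1$, $z\in\rect$ and all real $\theta$,
\begin{align*}
  \text{\rm(i)}\quad&\max\{|A_j|,|G_j|\}\le
     D_j:=\exp\{2v_jh^2-v_jt^2/80+\lambda_j\theta^2/16\};\\
  \text{\rm(ii)}\quad&|A_j-G_j|\le
     C(|z|+|\theta|)(v_j|z|^2+\lambda_j\theta^2).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
The main step is to show that
\begin{equation}\label{key}
  \bigl|\ex e^{z(W-m)}-e^{\tau^2z^2/2}\bigr|\le Cs^{-1}e^{-s^2t^2/100},
  \qquad z\in\rect.
\end{equation}

\smallskip\noindent\emph{Step 1: multiplying over the boxes.}
By independence, and by dominated convergence using $0\le T\le S$,
\[
  A:=\prod_{j\ge0}A_j=\ex e^{z(T-m)+i\theta(S-n)},\qquad
  G:=\prod_{j\ge0}G_j=e^{vz^2/2+i\gamma z\theta-n\theta^2/2}.
\]
Let $D_0:=e^{-\lambda_0\theta^2/5}$. For $|\theta|\le\pi$ and every $j\ge0$, we
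have $|A_j|,|G_j|\le D_j$ and
\[
  |A_j-G_j|\le C(|z|+|\theta|)(v_j|z|^2+\lambda_j\theta^2)D_j.
\]
For $j\ge1$, this follows from Lemma \ref{box}, because $v_j\le1/4$ gives
$D_j\ge e^{-\pi^2/320}$. For $j=0$, it follows from \eqref{elem}, because the
exponents of $A_0=\exp\{\lambda_0(e^{i\theta}-1-i\theta)\}$ and
$G_0=\exp\{-\lambda_0\theta^2/2\}$ differ by at most $\lambda_0|\theta|^3/6$.

Since $\lambda_0\ge n/2$, the decay of $D_0$ outweighs the growth of all the
other factors:
\[
  \prod_{j\ge0}D_j\le
  \exp\Bigl\{2vh^2-\frac{vt^2}{80}+\frac{n\theta^2}{32}-\frac{n\theta^2}{10}\Bigr\}
  \le C\Gamma,\qquad\Gamma:=e^{-s^2t^2/80-n\theta^2/16}.
\]
Replacing the $A_j$ by the $G_j$ one at a time, and using \eqref{sizes}, we
find that, for $|\theta|\le\pi$,
\begin{align}
  |A-G|\le\sum_{j\ge0}|A_j-G_j|\prod_{l\ne j}D_l
  &\le C(|z|+|\theta|)(v|z|^2+n\theta^2)\Gamma\notag\\
  &\le Cs^{-1}(1+s|t|+\sqrt n\,|\theta|)^3\,\Gamma.\label{AG}
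\end{align}
Also, $|G_j|\le D_j$ for all real $\theta$, so that $|G|\le C\Gamma$ for all
real $\theta$.

\smallskip\noindent\emph{Step 2: conditioning on $S=n$.}
The identity $2\pi I[S=n]=\int_{-\pi}^\pi e^{i\theta(S-n)}d\theta$ and the
Gaussian integral give, respectively,
\[
  \int_{-\pi}^\pi A\,d\theta=2\pi\,\pr[S=n]\,\ex e^{z(W-m)},\qquad
  \int_{-\infty}^\infty G\,d\theta=\sqrt{2\pi/n}\;e^{\tau^2z^2/2}.
\]
By \eqref{AG}, and since $|G|\le C|\theta|\Gamma$ for $|\theta|>\pi$, these two
integrals differ by at most
\[
  C\{n^{-1/2}s^{-1}(1+s|t|)^3+n^{-1}\}e^{-s^2t^2/80}
  \le Cn^{-1/2}s^{-1}e^{-s^2t^2/100}.
\]
Stirling's formula gives $\sqrt{2\pi n}\,\pr[S=n]=e^{O(1/n)}$. By
\eqref{sizes}, we have $1/n\le2/s$ and
\begin{equation}\label{gauss}
  |e^{\tau^2z^2/2}|\le Ce^{-s^2t^2/4},\qquad z\in\rect.
\end{equation}
Dividing by $2\pi\,\pr[S=n]$ thus yields \eqref{key}.

\smallskip\noindent\emph{Step 3: the mean and variance.}
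The function $F(z):=\ex e^{z(W-m)}-e^{\tau^2z^2/2}$ is entire. By \eqref{key},
it is bounded by $C/s$ on the disc $|z|\le1/s$. Cauchy's inequalities give
\[
  |\ex W-m|=|F'(0)|\le C,\qquad|\ex(W-m)^2-\tau^2|=|F''(0)|\le Cs,
\]
and \eqref{moments} follows.

\smallskip\noindent\emph{Step 4: inversion.}
Let $Z\sim\TP(\mu,\sigma^2)$, with Poisson parameter $\ell$. Then
$\ex e^{z(Z-m)}=e^{\psi(z)}$, where
\[
  \psi(z):=(\mu-m)z+\ell(e^z-1-z).
\]
Here $|\ell-\tau^2|\le(B+1)s$, so that $s^2/4-C_B\le\ell\le C_Bs^2$, by
\eqref{sizes}. Hence, on $\rect$,
\begin{align*}
  |\psi(z)-\tau^2z^2/2|&\le C_B(|z|+s|z|^2+s^2|z|^3)\le C_Bs^{-1}(1+s|t|)^3,\\
  \re\psi(z)&=(\mu-m)h+\ell(e^h-1-h)-\ell e^h(1-\cos t)\le C_B-s^2t^2/80.
\end{align*}
In view of \eqref{elem} and \eqref{gauss}, the bound \eqref{key} therefore also
holds with $Z$ in place of $W$ and $C_B$ in place of $C$. Fourier inversion now
gives, for $|h|\le1/s$,
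\begin{align*}
  e^{h(k-m)}\bigl|\pr[W=k]-\pr[Z=k]\bigr|
  &\le\frac1{2\pi}\int_{-\pi}^\pi
     \bigl|\ex e^{(h+it)(W-m)}-\ex e^{(h+it)(Z-m)}\bigr|\,dt\\
  &\le C_Bs^{-2}.
\end{align*}
Taking $h=\pm1/s$, with the sign of $k-m$, proves \eqref{nonuniform}.
\end{proof}

\section{The argument for $K_n$ and $K_{n,r}$}

Let $J:=\{j:np_j\ge4\log n\}$, and note that $|J|\le n$. To treat $K=K_n$, take
$f(l):=I[l\ge1]$, $k_0:=|J|$ and $r:=0$. To treat $K=K_{n,r}$, take
$f(l):=I[l=r]$ and $k_0:=0$. In either case,
\[
  K=k_0+W+V,\qquad\text{where}\quad
  W:=\sum_{j\notin J}f(N_j),\quad V:=\sum_{j\in J}f(N_j)-k_0.
\]
Merge the boxes in $J$ into a single box $0$. By \eqref{heavy}, its probability
is at least $1/2$, so Theorem \ref{general} applies to $W$.

The remainder satisfies $|V|\le n$, and it vanishes unless $N_j\le r$ for some
$j\in J$. For each $j\in J$,
\[
  \pr[N_j\le r]\le4^r\,\ex\,4^{-N_j}=4^r(1-3p_j/4)^n\le4^rn^{-3}.
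\]
It follows that
\begin{equation}\label{V}
  \pr[V\ne0]\le4^rn^{-2}\le C_rs^{-2},\qquad\ex V^2\le4^r.
\end{equation}
Thus $\mu:=\ex K$ and $\sigma:=\sqrt{\var K}$ differ by at most $2^r$ from
$k_0+\ex W$ and $\sqrt{\var W}$, respectively. Since $\var W\le Cs^2$, by
\eqref{sizes} and \eqref{moments}, we deduce from \eqref{moments} that
\[
  |\mu-k_0-m|\le C_r,\qquad|\sigma^2-\tau^2|\le C_rs,\qquad\sigma\le C_rs.
\]
So \eqref{nonuniform} holds for $\TP(\mu-k_0,\sigma^2)$, whose translate by the
integer $k_0$ is $\TP(\mu,\sigma^2)$. Take the supremum and the sum over $k$ in
\eqref{nonuniform}, noting that $\sum_ke^{-|k-m|/s}\le4s$. Adding $\pr[V\ne0]$
from \eqref{V}, we obtain
\[
  \dloc(\law(K),\TP(\mu,\sigma^2))\le C_rs^{-2},\qquad
  \dtv(\law(K),\TP(\mu,\sigma^2))\le C_rs^{-1}.
\]
Because $\sigma\le C_rs$, this proves Theorems \ref{Kn} and \ref{Knr}.\qed

\section{Appendix}

It remains to prove Lemma \ref{box}. We drop the index $j$, so that $v$, $A$
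and $G$ now refer to a single box. Note that $|X|\le1$, $v\le1/4$,
$\ex Y^2=\lambda$, $|h|\le1$ and $|z|\le4$.

\begin{proof}[Proof of {\rm(i)}]
Let $(X',Y')$ be an independent copy of $(X,Y)$, and put
\[
  \xi:=t(X-X')+\theta(Y-Y'),\qquad\delta:=\ex(1-\cos\xi)\ge0.
\]
Since $\ex e^{hX}\le1+vh^2$ and $e^{h(X+X')}\ge e^{-2}\ge1/8$,
\[
  |A|^2=\ex\{e^{h(X+X')}\cos\xi\}\le(\ex e^{hX})^2-\delta/8
  \le\exp\{3vh^2-\delta/8\}.
\]
The same bound holds for $|G|^2=\exp\{vh^2-\ex\xi^2/2\}$, because
$\ex\xi^2/2\ge\delta$.

Squaring the inequality $|1-e^{ix}|\le|1-e^{i(x+y)}|+|y|$, valid for real $x$
and $y$, shows that $1-\cos(x+y)\ge\frac12(1-\cos x)-\frac12y^2$. Now $|X-X'|$
equals $1$ with probability $2v$ and is otherwise $0$, while
$\ex(Y-Y')^2=2\lambda$. Hence
\[
  \delta\ge v(1-\cos t)-\lambda\theta^2\ge vt^2/5-\lambda\theta^2.
\]
Substituting this and taking square roots gives (i).
\end{proof}

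\begin{proof}[Proof of {\rm(ii)}]
For complex $x$ and real $y$, write
\begin{equation}\label{taylor}
  e^{x+iy}=e^{iy}+x+x^2/2+ixy+\rho(x,y).
\end{equation}
Then
\[
  \rho(x,y)=(e^x-1-x-x^2/2)e^{iy}+\tfrac12x^2(e^{iy}-1)+x(e^{iy}-1-iy),
\]
so that $|\rho(x,y)|\le|x|e^{|x|}(|x|^2+y^2)$.

Let $(\tilde X,\tilde Y)$ be a centred normal pair with the same covariance
matrix as $(X,Y)$; then $G=\ex e^{z\tilde X+i\theta\tilde Y}$. Take
expectations in \eqref{taylor}, first with $(x,y)=(zX,\theta Y)$ and then with
$(x,y)=(z\tilde X,\theta\tilde Y)$. The polynomial terms agree. By
\eqref{elem}, the leading terms differ by
\[
  \bigl|\exp\{\lambda(e^{i\theta}-1-i\theta)\}-\exp\{-\lambda\theta^2/2\}\bigr|
  \le\lambda|\theta|^3/6.
\]
For the remainders, we use $|X|\le1$ in the first case and Cauchy--Schwarz in
the second, to get
\begin{align*}
  \ex|\rho(zX,\theta Y)|&\le e^4|z|\,(v|z|^2+\lambda\theta^2),\\
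  \ex|\rho(z\tilde X,\theta\tilde Y)|
  &\le\sqrt3\,\bigl\{\ex(\tilde X^2e^{8|\tilde X|})\bigr\}^{1/2}
      |z|\,(v|z|^2+\lambda\theta^2).
\end{align*}
The expectation in braces is bounded by an absolute constant, because
$\var\tilde X\le1/4$. Adding the three bounds gives (ii).
\end{proof}

\end{document}
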